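\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\major}{\mathfrak{M}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{Birch}{Birch's Theorem}
\newtheorem*{Austin}{Austin's Theorem}
\newtheorem*{Correspondence}{Furstenberg's Correspondence Principle}
\newtheorem*{Restriction}{The Discrete Restriction Theorem}
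\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Bohr sets of gap lengths for progressions and corners in the integer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the squared Euclidean lengths of the gaps of three-term progressions in a dense subset of $\Z^n$, $n\geq 5$, include all large elements of a Bohr set. Thus examples of the type found by Bourgain are the only obstruction to prescribing the length of the gap. We prove the same for corners, and for $(d+1)$-term progressions measured by a form of degree $d$ in many variables. For $d+2$ terms the statement is false. The proofs combine discrete restriction estimates, the circle method and a decomposition of ergodic systems.
\end{abstract}

\maketitle

% ---
\section{Introduction}
% ---

This paper concerns the lengths of the gaps of arithmetic progressions in dense sets of lattice points. We measure length with a positive definite form $F\in\Z[y_1,\dots,y_n]$ of degree $d\geq 2$, the main example being $y_1^2+\cdots+y_n^2$. For a set $A\subset\Z^n$ of positive upper Banach density $\delta^*(A)$, let
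\[
D_k(A):=\{F(y) : y\neq 0 \text{ and } x,x+y,\dots,x+(k-1)y\in A \text{ for some } x\}.
\]
We need the level sets of $F$ to contain many lattice points. Put
\[
N_F(\lambda):=\#\{y\in\Z^n:F(y)=\lambda\}
\quad\text{and}\quad
\cB:=n-\dim\{y\in\C^n:\nabla F(y)=0\}.
\]
Call $F$ \emph{admissible} if $\cB>(d-1)2^d$ and $F$ has a nonsingular zero over every $\Q_p$. All positive definite quadratic forms in at least five variables are admissible, as is $y_1^d+\cdots+y_n^d$ for even $d$ and $n>(d-1)2^d$.

For the Euclidean form in dimensions $n\geq5$, Magyar \cite{Magyar:distances} proved that $D_2(A)$ contains all large multiples of an integer that depends only on $n$ and $\delta^*(A)$. His theorem has been extended to nondegenerate simplices and to their products \cite{Magyar:simplices,LM}. It does not extend to three-term progressions. As Bourgain \cite{Bourgain:Szemeredi} observed in $\R^n$, the parallelogram law
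\begin{equation}\label{eq:parallelogram}
F(x)-2F(x+y)+F(x+2y)=2F(y)
\end{equation}
forces $2\gamma F(y)$ to be close to an integer whenever $A$ is a union of annuli on which $\gamma F(x)$ is close to an integer. If $\gamma$ is irrational, then $D_3(A)$ contains no infinite arithmetic progression. Graham \cite{Graham} adapted the example to every non-spherical configuration; see \cite{Spherical} for recent work on spherical ones.

Subsequent work has avoided this obstruction by changing the norm. Cook and Magyar \cite{CM} treated progressions of length $k\leq d$ over finite fields. Cook, Magyar and Pramanik \cite{CMP} found three-term progressions with every large $\ell^p$ gap, for $1<p<\infty$ and $p\neq2$, in dense subsets of $\R^n$ with $n$ large. Corners and longer progressions were studied in \cite{DKR,DK}. All of these results exclude the case $k=d+1$, in which a version of \eqref{eq:parallelogram} holds. They therefore leave open the following question about the Euclidean norm itself.

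\begin{question}\label{question}
Which lengths must $D_3(A)$ contain when $F$ is the Euclidean form? More generally, are examples of Bourgain's type the only constraint on $D_{d+1}(A)$?
\end{question}

Szemer\'edi's theorem and an averaging argument show that $D_k(A)$ has positive lower density when $F$ is admissible. Structure theorems in the style of \cite{BHK} describe the frequency of a gap $y$ outside a set of density zero. Every level set of $F$ has density zero, so such theorems say nothing about an individual length. We know of no earlier description of $D_3(A)$.

Our first result answers Question~\ref{question} for quadratic forms, in the same dimensions as Magyar's theorem. A \emph{Bohr set} of rank $r$ and radius $\rho>0$ is a set of the shape
\[
B=\{\lambda\in\N : \|\gamma_j\lambda\|<\rho \text{ for } 1\leq j\leq r\},
\qquad \gamma_1,\dots,\gamma_r\in\R .
\]

\begin{theorem}\label{theorem:Roth}
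Let $F$ be a positive definite integral quadratic form in $n\geq5$ variables, and let $\delta>0$. There are $r\in\N$ and $\rho,\eta>0$, depending only on $F$ and $\delta$, with the following property. If $A\subset\Z^n$ and $\delta^*(A)\geq\delta$, then there is a Bohr set $B$ of rank $r$ and radius $\rho$ such that
\[
\sum_{F(y)=\lambda}\delta^*\big(A\cap(A-y)\cap(A-2y)\big)\geq\eta N_F(\lambda)>0
\]
for all sufficiently large $\lambda\in B$. In particular, $B\setminus D_3(A)$ is finite.
\end{theorem}

For a union of spheres $A=\{x:F(x)\in E\}$, identity \eqref{eq:parallelogram} gives $2\cdot D_3(A)\subset E-2\cdot E+E$. Bergelson and Ruzsa \cite{BR} showed that this sumset contains a Bohr set when $E$ is dense, so their theorem is a one-dimensional model for ours.

Our second result covers forms of every degree, and also corners. For $y\in\Z^n$, write $ye_i$ for the element of $(\Z^n)^d$ whose $i$th block is $y$ and whose other blocks vanish.

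\begin{theorem}\label{theorem:corners}
Let $F$ be an admissible form of degree $d$ with $\cB>6(d-1)^24^d$, and let $\delta>0$. There are $r\in\N$ and $\rho,\eta>0$, depending only on $F$ and $\delta$, with the following property. If $A\subset(\Z^n)^d$ and $\delta^*(A)\geq\delta$, then there is a Bohr set $B$ of rank $r$ and radius $\rho$ such that
\[
\sum_{F(y)=\lambda}\delta^*\big(A\cap(A-ye_1)\cap\cdots\cap(A-ye_d)\big)\geq\eta N_F(\lambda)>0
\]
for all sufficiently large $\lambda\in B$. The same holds for $A\subset\Z^n$ with $iy$ in place of $ye_i$, and then $B\setminus D_{d+1}(A)$ is finite.
\end{theorem}

For example, Theorem~\ref{theorem:corners} applies to the Euclidean side lengths of the corners $(x,x')$, $(x+y,x')$, $(x,x'+y)$ when $n\geq97$. Our third result shows that every Bohr set is needed, and that the number of terms cannot be increased.

\begin{theorem}\label{theorem:sharp}
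Let $F$ be a positive definite integral form of degree $d\geq2$.
\begin{enumerate}
\item[(a)] For every Bohr set $B$ there is a finite colouring of $\Z^n$ such that $D_{d+1}(A)\subset B$ for each colour class $A$.
\item[(b)] There is a finite colouring of $\Z^n$ such that $B\setminus D_{d+2}(A)$ is infinite for each colour class $A$ and every Bohr set $B$.
\end{enumerate}
\end{theorem}

Some colour class always has positive upper Banach density. Also, every Bohr set contains a Bohr set made up of multiples of any given positive integer, so a set that meets all Bohr sets meets each of them infinitely often. We obtain the following classification.

\begin{corollary}
Let $F$ be as in Theorem~\ref{theorem:Roth} or Theorem~\ref{theorem:corners}. For $\Lambda\subset\N$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every set $A\subset\Z^n$ with $\delta^*(A)>0$ contains a $(d+1)$-term progression whose gap $y$ has $F(y)\in\Lambda$.
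\item[(ii)] Every finite colouring of $\Z^n$ contains a monochromatic progression of this kind.
\item[(iii)] The set $\Lambda$ meets every Bohr set.
\end{enumerate}
\end{corollary}

By contrast, K\v{r}\'{\i}\v{z} \cite{Kriz} showed that the difference set of a dense subset of $\Z$ need not contain a Bohr set. We do not claim that the bound on $\cB$ in Theorem~\ref{theorem:corners} is optimal, and we give no positive description of $D_k(A)$ for $k\geq d+2$. As in Magyar's theorem, the meaning of ``sufficiently large'' depends on $A$.

The difficulty in the case $k=d+1$ is that the minor arcs do contribute, as Bourgain's example shows. We prove that essentially all of their contribution comes from a bounded number of frequencies. Ergodicity then ensures that the same frequencies serve at every large scale.

% --
\subsection{Organization of the paper}
% --

After fixing notation in Section~\ref{section:notation}, we prove Theorem~\ref{theorem:sharp} in Section~\ref{section:colourings}. Section~\ref{section:circle} applies Birch's circle method to correlations of $d$ functions. In Section~\ref{section:decomposition} we decompose a correlation of $d+1$ functions, and we reduce Theorems~\ref{theorem:Roth} and~\ref{theorem:corners} to an estimate for the remainder. Section~\ref{section:remainder} proves that estimate, by discrete restriction for Theorem~\ref{theorem:Roth} and by an iterated Tomas--Stein argument for Theorem~\ref{theorem:corners}.

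% ---
\section{Notation}\label{section:notation}
% ---

\begin{itemize}
\item $\N=\{1,2,\dots\}$, $\T=\R/\Z$, and $\D$ is the closed unit disc in $\C$. We put $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$.
\item $|y|$ is the maximum norm. A box is a product of intervals, and boxes used as ranges of summation are intersected with the lattice. The symbol $\E$ denotes an average over a finite set.
\item $\delta^*(A)$ is the limit, as $L\to\infty$, of the largest density of $A$ in a cube of side $L$.
\item $f\lesssim g$ and $f=O(g)$ mean $|f|\leq Cg$. Implied constants depend only on $F$ and on fixed exponents.
\item $G:=(\Z^n)^d$. For $v=(v_1,\dots,v_d)\in G$ we put $\sigma(v):=v_1+\cdots+v_d$.
\item For $c:\Z^n\to\C$ and $\lambda\in\N$ we put
\[
R_\lambda(c):=\lambda^{1-n/d}\sum_{F(y)=\lambda}c(y).
\]
\item Since $F$ is positive definite, $d$ is even and $F(-y)=F(y)$. We fix $C_F\geq1$ such that $C_F^{-1}F(y)^{1/d}\leq|y|\leq C_FF(y)^{1/d}$ for all $y\in\R^n$.
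\end{itemize}

% ---
\section{Polynomial colourings}\label{section:colourings}
% ---

Both parts of Theorem~\ref{theorem:sharp} use the following version of Bourgain's construction; compare \cite{Bourgain:Szemeredi,DKR}.

\begin{lemma}\label{lemma:colouring}
Let $H_1,\dots,H_r$ be real forms of degree $k\geq1$ in $n$ variables, and let $\rho>0$. There is a finite colouring of $\Z^n$ in which the gap $y$ of every monochromatic $(k+1)$-term progression satisfies $\|H_j(y)\|<\rho$ for all $j$.
\end{lemma}

\begin{proof}
Divide $[0,1)$ into finitely many intervals of length less than $2^{-k}\rho$. Colour $x$ by the list of intervals that contain the fractional parts of $H_j(x)/k!$. The claim follows from the identity
\[
\sum_{i=0}^k(-1)^{k-i}\binom ki H_j(x+iy)=k!\,H_j(y),
\]
because its coefficients have sum $0$ and their absolute values have sum $2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:sharp}]
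Part (a) is Lemma~\ref{lemma:colouring} with $H_j=\gamma_jF$.

For part (b), apply the lemma with $k=d+1$, with $H_j(y)=\sqrt2F(y)y_j$ for $1\leq j\leq n$, and with $\rho=1/(8C_F^2)$. Define
\[
\Lambda:=\Big\{\lambda\in\N:\frac1{8C_F}\leq\lambda^{1/d}\|\sqrt2\lambda\|\leq\frac1{2C_F}\Big\}.
\]
Suppose that $F(y)=\lambda\in\Lambda$, and choose $j$ with $|y_j|=|y|$. Then $|y_j|\,\|\sqrt2\lambda\|$ lies in $[\rho,1/2]$, so $\|H_j(y)\|\geq\rho$. Hence $\Lambda$ is disjoint from $D_{d+2}(A)$ for every colour class $A$.

It remains to show that $\Lambda$ contains arbitrarily large elements of a given Bohr set $B$. Let $K$ be large in terms of $B$, and let $X$ be large in terms of $K$. For $1\leq i\leq K$ put $X_i:=10^{di}X$ and $\beta_i:=X_i^{-1/d}/(4C_F)$. Since $\sqrt2$ is badly approximable, any $X$ consecutive multiples of it are $O(1/X)$-dense modulo $1$. So for $i<j$ we may choose an integer $\lambda_{ij}\in[X_i,X_i+X]$ with
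\[
\|\sqrt2\lambda_{ij}+\beta_j\|\lesssim 1/X .
\]
Let $i<j<l$ and $\lambda:=\lambda_{jl}-\lambda_{ij}$. Then $0.98X_j\leq\lambda\leq X_j$, and $\sqrt2\lambda\equiv\beta_j-\beta_l+O(1/X)$ modulo $1$. We have $\beta_l\leq\beta_j/10$, and $1/X=o(\beta_K)$ because $d\geq2$. Thus $0.8\beta_j\leq\|\sqrt2\lambda\|\leq\beta_j$, which gives $\lambda\in\Lambda$.

Let $\gamma_1,\dots,\gamma_r$ be the frequencies of $B$, and divide $\T^r$ into finitely many cubes of side less than the radius of $B$. Colour the pair $(i,j)$ by the cube containing $\lambda_{ij}(\gamma_1,\dots,\gamma_r)$. By Ramsey's theorem there are $i<j<l$ for which $(i,j)$ and $(j,l)$ have the same colour. The corresponding $\lambda$ lies in $B\cap\Lambda$ and exceeds $X$.
\end{proof}

% ---
\section{The circle method for correlation sequences}\label{section:circle}
% ---

From now on $F$ is admissible. Fix an exponent $\kappa$ with
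\[
2<\kappa<\frac{\cB}{(d-1)2^{d-1}}.
\]
Under the hypothesis of Theorem~\ref{theorem:corners} we can and do require that $\kappa>12(d-1)2^d$.

\begin{Birch}[\cite{Birch}]
We have $N_F(\lambda)\lesssim\lambda^{n/d-1}$ for $\lambda\in\N$. There is $q_F\in\N$ such that $N_F(\lambda)\gtrsim\lambda^{n/d-1}$ for all large multiples $\lambda$ of $q_F$.
\end{Birch}

Indeed, Birch gives $\lambda^{1-n/d}N_F(\lambda)=\mathfrak J\,\mathfrak S(\lambda)+o(1)$ with $\mathfrak J>0$. The singular series $\mathfrak S$ is a uniformly convergent sum of periodic functions of $\lambda$, and $\mathfrak S(0)>0$ by our $p$-adic hypothesis.

For $s\geq0$, let $\cC_s$ be the set of sequences
\[
c(y)=\int\prod_{i=0}^s f_i(T_i^yx)\dd\mu(x),\qquad y\in\Z^n,
\]
where $T_0,\dots,T_s$ are commuting measure-preserving actions of $\Z^n$ on a probability space and $|f_i|\leq1$. The members of $\cC_0$ are constant. If $c\in\cC_s$, $q\in\N$ and $z\in\Z^n$, then $y\mapsto c(qy+z)$ also belongs to $\cC_s$.

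\begin{Austin}[\cite{Austin}]
If $c\in\cC_s$, then the averages of $c$ along any F{\o}lner sequence in $\Z^n$ converge. The limit does not depend on the F{\o}lner sequence.
\end{Austin}

For $P\geq2$ and $Q\geq1$ define the major arcs
\[
\major(P,Q):=\{\alpha\in\T:\|q\alpha\|\leq QP^{-d}\text{ for some integer }1\leq q\leq Q\}.
\]
Their measure is at most $2Q^2P^{-d}$. Birch's minor arc estimate uses $d-1$ differencing steps, and these same steps remove a weight from $\cC_{d-1}$. This use of the Cauchy--Schwarz inequality is as in \cite{CM,CMP}.

\begin{lemma}\label{lemma:Weyl}
Let $c\in\cC_{d-1}$, and let $I\subset\Z^n$ be a box of diameter less than $P/2$. If $\alpha\notin\major(P,Q)$, then
\[
S(\alpha):=\sum_{y\in I}c(y)e(\alpha F(y))\lesssim P^nQ^{-\kappa}.
\]
\end{lemma}

\begin{proof}
A sequence $c\in\cC_s$ with $s\geq1$ can be written as $c(y)=\int f_0\,\varphi_y\dd\mu$, where $\varphi_y:=\prod_{i=1}^sf_i\circ T_i^yT_0^{-y}$. For each $h$ the sequence $c_h(y):=\int\varphi_{y+h}\overline{\varphi_y}\dd\mu$ belongs to $\cC_{s-1}$. For finitely supported $\chi$, the Cauchy--Schwarz inequality gives
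\[
\Big|\sum_yc(y)\chi(y)\Big|^2\leq\int\Big|\sum_y\chi(y)\varphi_y\Big|^2\dd\mu
\leq\sum_h\Big|\sum_yc_h(y)\chi(y+h)\overline{\chi(y)}\Big|.
\]
After $d-1$ such steps the weight is constant and the phase is linear. Summing geometric series, we obtain
\begin{equation}\label{eq:differenced}
|P^{-n}S(\alpha)|^{2^{d-1}}\lesssim P^{-(d-1)n}\sum_{|h_1|,\dots,|h_{d-1}|<P/2}\ \prod_{j=1}^n\min\Big(1,\frac1{P\|\alpha\Psi_j(h)\|}\Big).
\end{equation}
Here $\Psi_j(h)$ is the coefficient of $y_j$ in the iterated difference of $F(y)$ with steps $h_1,\dots,h_{d-1}$. It is an integral multilinear form.

The rest of the argument is Birch's, arranged so as to lose no power of $\log P$. For $1\leq H\leq P$, let $\cN(H)$ count the tuples $h$ with $|h_i|<H$ for all $i$ and $\|\alpha\Psi_j(h)\|<H^{d-1}P^{-d}$ for all $j$. We use two known facts. First, $d-1$ applications of the shrinking lemma \cite[Lemma~12.6]{Davenport} give
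\[
\cN(P)\lesssim(P/H)^{(d-1)n}\cN(H).
\]
Second, the $\Psi_j$ have $O(H^{(d-1)n-\cB})$ common integral zeros with $|h_i|<H$; see \cite[Section~3]{Birch}.

By linearity in $h_{d-1}$, at most $\cN(P)$ of the tuples in \eqref{eq:differenced} place $(\alpha\Psi_j(h))_j$ in a given half-open cube of side $1/P$ in $\T^n$. Let $K\geq2$, and treat separately the tuples for which $\|\alpha\Psi_j(h)\|>K/P$ for some $j$. This gives
\[
|P^{-n}S(\alpha)|^{2^{d-1}}\lesssim K^{-1}+(\log K)^nP^{-(d-1)n}\cN(P)\lesssim K^{-1}+(\log K)^nH^{-(d-1)n}\cN(H).
\]
Take $H:=(Q/C)^{1/(d-1)}$, where $C\geq1$ is so large that $|\Psi_j(h)|\leq Q$ whenever all $|h_i|<H$. We may assume that $H\geq2$. Dirichlet's theorem shows that $Q<P^{d/2}$, so $H\leq P$. Since $\alpha\notin\major(P,Q)$, each tuple counted by $\cN(H)$ is a common zero of the $\Psi_j$. With $K:=H^{\cB}$ the last display is $O(H^{-\cB}(\log H)^n)$, and the lemma follows.
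\end{proof}

\begin{proposition}\label{proposition:periodic}
For each $0<\epsilon\leq1$ there is $W=W(F,\epsilon)\in\N$ with the following property. For every $c\in\cC_{d-1}$ there is a function $\psi=O(1)$ of period $W$ such that
\[
\limsup_{\lambda\to\infty}|R_\lambda(c)-\psi(\lambda)|\leq\epsilon .
\]
\end{proposition}

\begin{proof}
Let $P:=5C_F\lambda^{1/d}$, and form $S(\alpha)$ with $I=[-P/5,P/5]^n$. Then
\[
R_\lambda(c)=(5C_F)^{n-d}P^{d-n}\int_\T S(\alpha)e(-\alpha\lambda)\dd\alpha .
\]
By Lemma~\ref{lemma:Weyl}, the set $\major(P,2^{j+1}Q)\setminus\major(P,2^jQ)$ contributes $O((2^jQ)^{2-\kappa})$. As $\kappa>2$, we can fix an integer $Q=Q(F,\epsilon)$ for which the complement of $\major(P,Q)$ contributes at most $\epsilon$.

For large $\lambda$, the set $\major(P,Q)$ is the disjoint union of the arcs $\alpha=a/q+\beta P^{-d}$, where $1\leq a\leq q\leq Q$, $(a,q)=1$ and $|\beta|\leq Q/q$. On such an arc $e(-\alpha\lambda)=e(-a\lambda/q)e(-\beta(5C_F)^{-d})$, and
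\[
P^{-n}S(\alpha)=\sum_{z\in[1,q]^n}e\Big(\frac{aF(z)}q\Big)P^{-n}\sum_{y\in\Z^n}c(qy+z)\,\phi_\beta\Big(\frac{qy+z}P\Big),
\]
where $\phi_\beta:=e(\beta F)\mathbf 1_{[-1/5,1/5]^n}$. The function $\phi_\beta$ is a uniform limit of linear combinations of indicator functions of boxes contained in its support. By Austin's Theorem the right side therefore converges as $P\to\infty$, for each fixed $a,q,\beta$. By dominated convergence the major arcs contribute $\psi(\lambda)+o(1)$, where $\psi$ is a linear combination of the functions $e(-a\lambda/q)$. It has period $W:=Q!$. Finally $\psi=O(1)$, because $\psi$ is periodic and $R_\lambda(c)=O(1)$.
\end{proof}

We next define the functions that play the part of Bourgain's annuli. For $\gamma\in\T$, let $\cW_\gamma$ be the set of functions on $G$ of the shape
\begin{equation}\label{eq:W}
w(v)=e\big(\gamma F(\sigma(v))\big)\prod_{i=1}^du_i(v),
\qquad u_i:G\to\D\text{ independent of }v_i .
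\end{equation}
If $w\in\cW_\gamma$ and $w'\in\cW_{\gamma'}$, then $w\overline{w'}\in\cW_{\gamma-\gamma'}$. A monomial of degree less than $d$ in $v$ omits at least one of the $d$ blocks. Hence there are integral polynomials $F_i(s,v)$, with $F_i$ independent of $v_i$, such that
\begin{equation}\label{eq:splitting}
F(s-\sigma(v))=F(\sigma(v))+\sum_{i=1}^dF_i(s,v)\qquad(s\in\Z^n,\ v\in G).
\end{equation}
In particular $\cW_\gamma$ is invariant under translations.

\begin{lemma}\label{lemma:orthogonality}
Fix an integer $C=O(1)$. Let $L\in\N$ and $P:=2dCL$. Let $\Omega_1,\dots,\Omega_d\subset\Z^n$ be boxes with between $L$ and $CL$ points on each side. If $w\in\cW_\gamma$ and $\gamma\notin\major(P,Q)$, then
\[
\E_{v\in\Omega_1\times\cdots\times\Omega_d}\,w(v)\lesssim Q^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Put $N:=dCL$, and choose a cube $I\supset\Omega_1+\cdots+\Omega_d$ with $N^n$ points. Identify each $\Omega_j$ with its image modulo $N$. Define $\tilde u_i$ on $G/NG$ to equal $u_i(v)$ if $v_j\in\Omega_j$ for all $j\neq i$, and to vanish otherwise. It is independent of $v_i$. Averaging over the subgroup $\{\sigma(v)=0\}$ of $G/NG$, put
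\[
c(y):=\E_{\sigma(v)=0}\prod_{i=1}^d\tilde u_i(v+ye_1)=\E_{\sigma(v)=0}\prod_{i=1}^d\tilde u_i(v+ye_1-ye_i).
\]
The second expression shows that $c\in\cC_{d-1}$. Since $d\geq2$, the product of the $\tilde u_i$ is supported on $\Omega_1\times\cdots\times\Omega_d$. The sum of $w$ over this set is therefore $N^{(d-1)n}\sum_{y\in I}c(y)e(\gamma F(y))$, and Lemma~\ref{lemma:Weyl} applies.
\end{proof}

% ---
\section{A decomposition of ergodic systems}\label{section:decomposition}
% ---

By a \emph{system} $(X,\mu)$ we mean a compact metric space with a continuous action $(T^v)_{v\in G}$ and an invariant Borel probability measure. We treat two cases together.
\begin{itemize}
\item \emph{Case I}: $F$ is as in Theorem~\ref{theorem:Roth}. All systems are required to satisfy $T^v=S^{v_1+2v_2}$ for an action $S$ of $\Z^n$.
\item \emph{Case II}: $F$ is as in Theorem~\ref{theorem:corners}, and all systems are allowed.
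\end{itemize}

In Case II let $Y:=\{(\gamma,w):\gamma\in\T,\ w\in\cW_\gamma\}\subset\T\times\D^G$. In Case I let $Y$ consist only of the pairs $(2\alpha,w)$ with
\[
w(v)=e\big(\alpha F(v_1+2v_2)+\xi\cdot(v_1+2v_2)+t\big),\qquad(\alpha,\xi,t)\in\T\times\T^n\times\T .
\]
Here too $w\in\cW_{2\alpha}$, since $F(v_1+2v_2)=2F(v_1+v_2)-F(v_1)+2F(v_2)$. In both cases $Y$ is a continuous image of a compact metric space. It is preserved by $(\gamma,w)\mapsto(-\gamma,\overline w)$ and by multiplication of $w$ by a unimodular constant. The group $G$ acts on $Y$ by $T^v(\gamma,w):=(\gamma,w(\cdot+v))$, and in Case I this action has the required shape.

For a continuous function $b$ on a system $(X,\mu)$, define
\[
[b]:=\sup_\nu\Big|\int_{X\times Y}b(x)\overline{w(0)}\dd\nu(x,\gamma,w)\Big|,
\]
where $\nu$ ranges over the invariant probability measures on $X\times Y$ with first marginal $\mu$. The following estimate is the analytic core of the paper.

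\begin{theorem}\label{theorem:remainder}
There is $\theta=\theta(F)\in(0,1]$ such that the following holds in Cases I and II. Let $b$ and $f$ be continuous functions on a system $(X,\mu)$ with $\|b\|_{L^2(\mu)}\leq1$ and $|f|\leq1$. Put
\[
c(y):=\int_Xb(x)\prod_{i=1}^df(T^{ye_i}x)\dd\mu(x).
\]
Then $\limsup_{\lambda\to\infty}|R_\lambda(c)|\lesssim[b]^\theta$.
\end{theorem}

To apply it we use a greedy decomposition in the manner of Frieze and Kannan \cite{FK:regularity}. As in \cite{Austin}, we are free to enlarge the system.

\begin{lemma}\label{lemma:greedy}
Let $(X,\mu)$ be an ergodic system, let $f:X\to\D$ be continuous, and let $\epsilon>0$. There are an integer $0\leq J\leq\epsilon^{-2}$, an ergodic measure $\mu'$ on $X\times Y^J$ with first marginal $\mu$, and numbers $a_j\in\D$, such that
\[
b:=f(x)-\sum_{j=1}^Ja_jw_j(0)
\]
satisfies $\|b\|_{L^2(\mu')}\leq1$ and $[b]\leq\epsilon$. Here $(\gamma_j,w_j)$ is the coordinate in the $j$th copy of $Y$.
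\end{lemma}

\begin{proof}
Start with $J=0$. Suppose that we have constructed $\mu'$ and $b$, and that $[b]>\epsilon$. Then some invariant measure $\nu$ on $X\times Y^{J+1}$ projects to $\mu'$ and has $|a|>\epsilon$, where
\[
a:=\int b\,\overline{w_{J+1}(0)}\dd\nu .
\]
Since $\mu'$ is ergodic, almost every ergodic component of $\nu$ also projects to $\mu'$. We may therefore take $\nu$ to be ergodic. Now $|a|\leq1$ and
\[
\|b-aw_{J+1}(0)\|_{L^2(\nu)}^2\leq\|b\|_{L^2(\mu')}^2-|a|^2\leq\|b\|_{L^2(\mu')}^2-\epsilon^2 .
\]
Replace $\mu'$ by $\nu$ and $b$ by $b-aw_{J+1}(0)$. The process stops after at most $\epsilon^{-2}$ steps.
\end{proof}

Each $\gamma_j$ is an invariant function, so it is constant $\mu'$-almost everywhere. This is the purpose of ergodicity.

\begin{lemma}\label{lemma:structured}
In the situation of Lemma~\ref{lemma:greedy}, for each $j$ there is $c_j\in\cC_{d-1}$ such that
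\[
\int w_j(0)\prod_{i=1}^df(T^{ye_i}x)\dd\mu'=e(\gamma_jF(y))\,c_j(y)\qquad(y\in\Z^n).
\]
\end{lemma}

\begin{proof}
Define $c_j$ by this formula. A continuous surjection between compact metric spaces has a Borel section, so we may factor $w_j$ as in \eqref{eq:W} with $u_1,\dots,u_d$ depending measurably on the point of $X\times Y^J$. Define $h_i:G\to\D$ by
\[
h_i(v):=f(T^vx)\,u_i(v)\,e\big(-\gamma_jF_i(\sigma(v),v)\big).
\]
Given $v$ and $y$, put $s:=\sigma(v)+y$. Then $\sigma(v+ye_i)=s$ for every $i$. Since $u_i$ and $F_i$ are independent of the $i$th block, \eqref{eq:splitting} gives
\[
e(-\gamma_jF(y))\,w_j(v)\prod_{i=1}^df(T^{v+ye_i}x)=\prod_{i=1}^dh_i(v+ye_i).
\]
By the invariance of $\mu'$, the left side has integral $c_j(y)$ for every $v$.

Let $\pi$ be the distribution of $(h_1,\dots,h_d)$ on the compact space $(\D^G)^d$. We have shown that the continuous function $\prod_ih_i(ye_i)$ has integral $c_j(y)$ against every translate of $\pi$. The same is then true for a weak limit of the averages of these translates over growing cubes. Such a limit is translation invariant, so it exhibits $c_j$ as a correlation of the $d$ functions $h_i(0)$ under $d$ commuting actions.
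\end{proof}

We can now show that the sums over level sets are asymptotically almost periodic.

\begin{proposition}\label{proposition:almostperiodic}
For each $\epsilon>0$ there is $r=r(F,\epsilon)$ such that the following holds in Cases I and II. Let $(X,\mu)$ be an ergodic system, let $f:X\to\D$ be continuous, and put
\begin{equation}\label{eq:correlation}
c(y):=\int_Xf(x)\prod_{i=1}^df(T^{ye_i}x)\dd\mu(x).
\end{equation}
Then there is a linear combination $\psi$ of $r$ characters $\lambda\mapsto e(\gamma\lambda)$, with coefficients $O(1)$, such that $\limsup_{\lambda\to\infty}|R_\lambda(c)-\psi(\lambda)|\leq\epsilon$.
\end{proposition}

\begin{proof}[Proof assuming Theorem~\ref{theorem:remainder}]
Apply Lemma~\ref{lemma:greedy} with a parameter $0<\epsilon_1\leq1$, and insert the decomposition in the first factor of \eqref{eq:correlation}. By Theorem~\ref{theorem:remainder} and Lemma~\ref{lemma:structured},
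\[
\limsup_{\lambda\to\infty}\Big|R_\lambda(c)-\sum_{j=1}^Ja_je(\gamma_j\lambda)R_\lambda(c_j)\Big|\lesssim\epsilon_1^\theta .
\]
Apply Proposition~\ref{proposition:periodic} to each $c_j$ with accuracy $\epsilon_1^3$, and expand the periodic functions in characters modulo $W$. The result has at most $W\epsilon_1^{-2}$ terms, each with coefficient $O(1)$, and the total error is $O(\epsilon_1^\theta)$. It remains to choose $\epsilon_1$ small.
\end{proof}

We pass to sets of lattice points in the usual way.

\begin{Correspondence}[\cite{Furstenberg}]
Let $A\subset\Z^m$. Let $X$ be the orbit closure of $\mathbf 1_A$ in $\{0,1\}^{\Z^m}$ under the shift $S$, and let $E:=\{x\in X:x(0)=1\}$. There is an ergodic probability measure $\mu$ on $X$ with $\mu(E)\geq\delta^*(A)$ such that, for all $z_1,\dots,z_l\in\Z^m$,
\[
\delta^*\Big(\bigcap_i(A-z_i)\Big)\geq\mu\Big(\bigcap_iS^{-z_i}E\Big).
\]
\end{Correspondence}

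The displayed inequality holds for every invariant measure on $X$, so ergodicity is obtained by passing to a suitable ergodic component.

\begin{proof}[Proof of Theorems~\ref{theorem:Roth} and~\ref{theorem:corners} assuming Theorem~\ref{theorem:remainder}]
Apply the Correspondence Principle to $A$. If $A\subset G$, put $T=S$. If $A\subset\Z^n$, put $T^v=S^{v_1+2v_2+\cdots+dv_d}$. In either event we obtain an ergodic system. Let $c\geq0$ be the sequence \eqref{eq:correlation} for the continuous function $f=\mathbf 1_E$. By the upper bound in Birch's Theorem, it suffices to bound $R_\lambda(c)$ from below for all large $\lambda$ in a suitable Bohr set.

We first use the averaging argument of Varnavides \cite{Varnavides}. By the theorem of Furstenberg and Katznelson \cite{FK}, there is $M=M(d,\delta)$ such that every subset of $[1,M]^d$ of density at least $\delta/2$ contains a point together with its translates by some $t\in[1,M]$ in the $d$ coordinate directions. Fix $y\in\Z^n$. The set
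\[
\{(m_1,\dots,m_d)\in[1,M]^d:T^{(m_1y,\dots,m_dy)}x\in E\}
\]
has density at least $\delta/2$ for a set of $x$ of measure at least $\delta/2$. Hence $\sum_{t=1}^Mc(ty)\geq\delta/(2M^d)$. Summing over $F(y)=\lambda$ gives
\[
\sum_{t=1}^Mt^{n-d}R_{t^d\lambda}(c)\geq\frac{\delta}{2M^d}\,\lambda^{1-n/d}N_F(\lambda).
\]
By Birch's Theorem there is $\eta_0=\eta_0(F,\delta)>0$ such that
\begin{equation}\label{eq:Varnavides}
\max_{1\leq t\leq M}R_{t^d\lambda}(c)\geq\eta_0\quad\text{for all large multiples $\lambda$ of $q_F$.}
\end{equation}

Apply Proposition~\ref{proposition:almostperiodic} with $\epsilon=\eta_0/10$, and let $\gamma_1,\dots,\gamma_r$ be the frequencies of $\psi$. Let $B$ be the Bohr set with these frequencies and radius $\rho$. We choose $\rho=\rho(F,\delta)$ so small that $|\psi(\lambda)-\psi(0)|\leq\epsilon$ on $B$. Then $|R_\lambda(c)-\psi(0)|\leq3\epsilon$ for all large $\lambda\in B$.

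By the pigeonhole principle there are arbitrarily large multiples $\lambda$ of $q_F$ with $\|\gamma_j\lambda\|<\rho M^{-d}$ for all $j$. For these, $t^d\lambda\in B$ whenever $t\leq M$. So \eqref{eq:Varnavides} shows that $R_{\lambda'}(c)\geq\eta_0$ for arbitrarily large $\lambda'\in B$. Consequently $R_\lambda(c)\geq\eta_0-6\epsilon=2\eta_0/5$ for all large $\lambda\in B$.
\end{proof}

% ---
\section{Proof of Theorem~\ref{theorem:remainder}}\label{section:remainder}
% ---

We will bound $R_\lambda(c)$ by correlations on finite sets. The next lemma compares these with $[b]$.

\begin{lemma}\label{lemma:local}
Let $(\Phi_L)_{L\in\N}$ be a F{\o}lner sequence in $G$, and put
\[
U_L(x):=\sup_{(\gamma,w)\in Y}\big|\E_{v\in\Phi_L}\,b(T^vx)\overline{w(v)}\big|.
\]
Then $\limsup_{L\to\infty}\int U_L\dd\mu\leq[b]$.
\end{lemma}

\begin{proof}
We may rotate $w$ by a unimodular constant. By compactness, there is then a Borel map $x\mapsto(\gamma_x,w_x)$ with finitely many values such that
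\[
\operatorname{Re}\,\E_{v\in\Phi_L}\,b(T^vx)\overline{w_x(v)}\geq U_L(x)-1/L .
\]
Let $\nu_L$ be the average over $v\in\Phi_L$ of the images of $\mu$ under $x\mapsto T^v(x,\gamma_x,w_x)$. Its first marginal is $\mu$, and $\operatorname{Re}\int b\,\overline{w(0)}\dd\nu_L\geq\int U_L\dd\mu-1/L$. Every weak limit point of $(\nu_L)$ is invariant, and the lemma follows.
\end{proof}

Put $L:=\lceil\lambda^{1/d}\rceil$. By Lemma~\ref{lemma:local}, it suffices in each case to find a F{\o}lner sequence for which
\begin{equation}\label{eq:goal}
R_\lambda(c)\lesssim\Big(\int U_L\dd\mu\Big)^\theta .
\end{equation}
Since $Y$ is closed under conjugation, the bar in the definition of $U_L$ may be ignored.

In Case I we use the extension operator
\[
\cE g(\alpha,\xi):=\sum_{z\in\Z^n}g(z)e(\alpha F(z)+\xi\cdot z).
\]

\begin{Restriction}[\cite{BD,KV}]
Let $F$ be a positive definite integral quadratic form in $n$ variables, and let $p>2(n+2)/n$. If $g$ is supported in $[-N,N]^n$, where $N\geq1$, then
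\[
\|\cE g\|_{L^p(\T^{n+1})}\lesssim N^{\frac n2-\frac{n+2}p}\|g\|_{\ell^2}.
\]
\end{Restriction}

Bourgain and Demeter proved this with a loss of $N^\epsilon$, which Killip and Vi\c{s}an removed. They state it for diagonal forms. The general case follows because $a_0F(z)=\sum_ia_i(Mz)_i^2$ for some positive integers $a_i$ and a nonsingular integer matrix $M$, and because $(\alpha,\xi)\mapsto(a_0\alpha,M^{\mathsf T}\xi)$ preserves Haar measure.

\begin{proof}[Proof of \eqref{eq:goal} in Case I]
Let $\Phi_L:=\{v\in G:v_1+2v_2\in[1,L]^n,\ v_2\in[1,L]^n\}$. For $x\in X$ define
\[
g_0(z):=b(S^zx)\mathbf 1_{[1,L]^n}(z),\qquad g_1(z):=f(S^zx)\mathbf 1_{|z|\leq3C_FL}.
\]
Write $\zeta=(\alpha,\xi)$. By orthogonality, \eqref{eq:parallelogram} and the invariance of $\mu$,
\[
L^n\sum_{F(y)=\lambda}c(y)=\int_X\int_{\T^{n+1}}\cE g_0(\zeta)\,\cE g_1(-2\zeta)\,\cE g_1(\zeta)\,e(-2\alpha\lambda)\dd\zeta\dd\mu .
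\]
The map $\zeta\mapsto-2\zeta$ preserves Haar measure, so the inner integral is at most $\|\cE g_0\|_3\|\cE g_1\|_3^2$ in absolute value.

As $n\geq5$, the Discrete Restriction Theorem applies with $p=29/10$ and with $p=3$. It gives $\|\cE g_1\|_3\lesssim L^{n-(n+2)/3}$. Put $V(x):=L^{-n/2}\|g_0\|_{\ell^2}$, so that $\int V\dd\mu\leq\|b\|_{L^2(\mu)}\leq1$. Since $\|\cE g_0\|_\infty=L^nU_L(x)$, we also have
\[
\|\cE g_0\|_3\leq\|\cE g_0\|_\infty^{1/30}\|\cE g_0\|_{29/10}^{29/30}\lesssim L^{n-(n+2)/3}\,U_L(x)^{1/30}V(x)^{29/30}.
\]
The three powers of $L$ multiply to $L^{2n-2}$. H\"older's inequality on $X$ now yields \eqref{eq:goal} with $\theta=1/30$.
\end{proof}

In Case II the count is no longer an integral of a product of extension operators. We use instead the arithmetic Tomas--Stein argument of Bourgain \cite{Bourgain:restriction}, in which the kernel of $TT^*$ is split into major and minor arcs. That argument was combined with Birch's estimates in \cite{CHP}. We apply it once for each of the $d+1$ functions, replacing the functions one at a time by dual functions, a device also used in \cite{PP}. The gain comes from the Loomis--Whitney inequality at the last step.

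\begin{proof}[Proof of \eqref{eq:goal} in Case II]
Let $\Omega_1=\cdots=\Omega_d:=[1,L]^n$, let $\Omega_0:=\{z_0:|z_0|\leq(d+C_F)L\}$, and let $\Phi_L:=\Omega_1\times\cdots\times\Omega_d$. Let $P$, a constant multiple of $L$, be as in Lemma~\ref{lemma:orthogonality} for these boxes. Below, $\E$ is the average over $z=(z_0,\dots,z_d)\in\Omega_0\times\cdots\times\Omega_d$, and $\E_{z_j}$ is the average over $z_j\in\Omega_j$.

Given $z$, put $v:=(z_1,\dots,z_d)$ and $y:=-(z_0+\cdots+z_d)$. For $x\in X$ define
\[
g_0(z):=b(T^vx),\qquad g_i(z):=f(T^{v+ye_i}x)\quad(1\leq i\leq d).
\]
Then $g_i$ is independent of $z_i$ for $0\leq i\leq d$. For fixed $v\in\Phi_L$, every solution of $F(y)=\lambda$ arises from exactly one $z_0\in\Omega_0$. Writing $\dd m=P^d\dd\alpha$, we deduce that
\begin{equation}\label{eq:Sigma}
R_\lambda(c)\lesssim\int_X\int_\T|\Sigma(\alpha)|\dd m\dd\mu,
\qquad\text{where}\quad\Sigma(\alpha):=\E\,e(\alpha F(y))\,g_0\cdots g_d .
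\end{equation}

Fix $x$. For $0\leq j\leq d$ define recursively
\[
D_{j,\alpha}:=\E_{z_j}\,e(\alpha F(y))\,\overline{D_{0,\alpha}}\cdots\overline{D_{j-1,\alpha}}\;g_{j+1}\cdots g_d,
\qquad\omega_j(\alpha):=\E|D_{j,\alpha}|^2 .
\]
The function $D_{j,\alpha}$ is independent of $z_j$, bounded by $1$, and continuous in $\alpha$. Unfolding the definitions gives
\begin{equation}\label{eq:chain}
\Sigma(\alpha)=\E\,g_0D_{0,\alpha}
\quad\text{and}\quad
\omega_j(\alpha)=\E\,g_{j+1}D_{j+1,\alpha}\quad(0\leq j<d).
\end{equation}
For $j=d$, the Loomis--Whitney inequality and the bound $|D_{j,\alpha}|^d\leq|D_{j,\alpha}|^2$ give
\[
\omega_d\leq\E\prod_{j=0}^d|D_{j,\alpha}|\leq\prod_{j=0}^d\big(\E|D_{j,\alpha}|^d\big)^{1/d}\leq\prod_{j=0}^d\omega_j^{1/d}.
\]
Thus $\omega_d^{d-1}\leq\omega_0\cdots\omega_{d-1}$, and so
\begin{equation}\label{eq:LW}
\omega_d\leq\omega_0^{1/(d-1)}(\omega_1+\cdots+\omega_{d-1}).
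\end{equation}

By \eqref{eq:splitting}, $D_{j,\alpha}$ is an average of restrictions of members of $\cW_\alpha$, viewed as functions of the $d$ blocks other than $z_j$. Lemma~\ref{lemma:orthogonality} therefore gives
\[
\E\,D_{j,\alpha}\overline{D_{j,\alpha'}}\lesssim Q^{-\kappa}\quad\text{if }\alpha-\alpha'\notin\major(P,Q).
\]
For the remaining pairs we use the bound $(\omega_j(\alpha)+\omega_j(\alpha'))/2$ and the estimate $m(\major(P,Q))\leq2Q^2$. For any function $g$ of $z$ and any measurable $Z\subset\T$, duality and the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:TomasStein}
\begin{aligned}
\Big(\int_Z|\E\,gD_{j,\alpha}|\dd m\Big)^2
&\leq\E|g|^2\int_Z\int_Z\big|\E\,D_{j,\alpha}\overline{D_{j,\alpha'}}\big|\dd m(\alpha)\dd m(\alpha')\\
&\lesssim\E|g|^2\,\Big(Q^2\int_Z\omega_j\dd m+Q^{-\kappa}m(Z)^2\Big).
\end{aligned}
\end{equation}

Let $\tau\in\{1,\frac12,\frac14,\dots\}$. We take
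\[
Z:=\{\alpha:\tau^2/4<\omega_0(\alpha)\leq\tau^2\}\quad\text{and}\quad Q:=K\tau^{-6/\kappa},
\]
where $K\geq1$ is a constant to be chosen. Put $t_j:=Q^{-2}\int_Z\omega_j\dd m$ and $\Delta:=Q^{-\kappa-4}m(Z)^2$. From \eqref{eq:chain}, \eqref{eq:LW} and \eqref{eq:TomasStein} we obtain
\begin{equation}\label{eq:recursion}
t_j^2\lesssim t_{j+1}+\Delta\quad(0\leq j<d),
\qquad
t_d\leq\tau^{2/(d-1)}(t_1+\cdots+t_{d-1}).
\end{equation}
Let $t:=\max_{j<d}t_j$. Then $t^2\lesssim t+\Delta$, so $t\lesssim1+\Delta^{1/2}$. It follows that
\[
\tau^2m(Z)\leq4Q^2t\lesssim Q^2+Q^{-\kappa/2}m(Z)=Q^2+K^{-\kappa/2}\tau^3m(Z).
\]
The implied constant is independent of $K$, so we may fix $K$ large enough to absorb the last term. This gives
\begin{equation}\label{eq:measure}
m(Z)\lesssim Q^2\tau^{-2}\lesssim\tau^{-3}
\quad\text{and}\quad
\Delta\lesssim Q^{-\kappa}\tau^{-4}\leq\tau^2 .
\end{equation}
Hence $t\lesssim1$ and $t_d\lesssim\tau^{2/(d-1)}$. Descending through \eqref{eq:recursion}, we reach $t_0\lesssim\tau^{2^{1-d}/(d-1)}$.

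Put $V(x):=(\E|g_0|^2)^{1/2}$, so that $\int V\dd\mu\leq1$. One more application of \eqref{eq:TomasStein}, with $g=g_0$ and $j=0$, gives
\[
\int_Z|\Sigma|\dd m\lesssim V(x)\,Q^2(t_0+\Delta)^{1/2}\lesssim V(x)\,\tau^\beta,
\qquad\beta:=\frac1{(d-1)2^d}-\frac{12}\kappa .
\]
Our choice of $\kappa$ makes $\beta$ positive. On the other hand $|\Sigma(\alpha)|\leq U_L(x)$, because $D_{0,\alpha}$ is an average of members of $\cW_\alpha$. By \eqref{eq:measure}, the same integral is therefore $O(\tau^{-3}U_L(x))$.

The sum $\Sigma$ vanishes wherever $\omega_0$ does, and the sets $Z$ cover the rest of $\T$. Summing over $\tau$ and integrating over $x$ in \eqref{eq:Sigma}, we conclude that
\[
R_\lambda(c)\lesssim\sum_\tau\min\Big(\tau^\beta,\ \tau^{-3}\int U_L\dd\mu\Big)\lesssim\Big(\int U_L\dd\mu\Big)^{\beta/(3+\beta)}.
\]
This proves \eqref{eq:goal}, and with it Theorem~\ref{theorem:remainder}.
\end{proof}

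\begin{thebibliography}{BHK05}

\bibitem[Aus10]{Austin}
T. Austin, \emph{On the norm convergence of non-conventional ergodic averages}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 321--338.

\bibitem[BHK05]{BHK}
V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem[BR09]{BR}
V. Bergelson and I. Z. Ruzsa, \emph{Sumsets in difference sets}, Israel J. Math. \textbf{174} (2009), 1--18.

\bibitem[Bir62]{Birch}
B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem[Bou86]{Bourgain:Szemeredi}
J. Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\R^k$}, Israel J. Math. \textbf{54} (1986), 307--316.

\bibitem[Bou93]{Bourgain:restriction}
J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

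\bibitem[BD15]{BD}
J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem[CHP20]{CHP}
B. Cook, K. Hughes and E. Palsson, \emph{Supercritical discrete restriction estimates for forms in many variables}, arXiv preprint (2020).

\bibitem[CM10]{CM}
B. Cook and \'A. Magyar, \emph{On restricted arithmetic progressions over finite fields}, arXiv:1011.5302.

\bibitem[CMP17]{CMP}
B. Cook, \'A. Magyar and M. Pramanik, \emph{A Roth-type theorem for dense subsets of $\R^d$}, Bull. Lond. Math. Soc. \textbf{49} (2017), 676--689.

\bibitem[Dav05]{Davenport}
H. Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities}, 2nd ed., Cambridge University Press, 2005.

\bibitem[DK22]{DK}
P. Durcik and V. Kova\v{c}, \emph{A Szemer\'edi-type theorem for subsets of the unit cube}, Anal. PDE \textbf{15} (2022), 507--549.

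\bibitem[DKR18]{DKR}
P. Durcik, V. Kova\v{c} and L. Rimani\'c, \emph{On side lengths of corners in positive density subsets of the Euclidean space}, Int. Math. Res. Not. IMRN (2018), 6844--6869.

\bibitem[FK99]{FK:regularity}
A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem[Fur81]{Furstenberg}
H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem[FK78]{FK}
H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. \textbf{34} (1978), 275--291.

\bibitem[Gra94]{Graham}
R. L. Graham, \emph{Recent trends in Euclidean Ramsey theory}, Discrete Math. \textbf{136} (1994), 119--127.

\bibitem[KV16]{KV}
R. Killip and M. Vi\c{s}an, \emph{Scale invariant Strichartz estimates on tori and applications}, Math. Res. Lett. \textbf{23} (2016), 445--472.

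\bibitem[Kri87]{Kriz}
I. K\v{r}\'{\i}\v{z}, \emph{Large independent sets in shift-invariant graphs: solution of Bergelson's problem}, Graphs Combin. \textbf{3} (1987), 145--158.

\bibitem[LM22]{LM}
N. Lyall and \'A. Magyar, \emph{Weak hypergraph regularity and applications to geometric Ramsey theory}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 160--207.

\bibitem[Mag08]{Magyar:distances}
\'A. Magyar, \emph{On distance sets of large sets of integer points}, Israel J. Math. \textbf{164} (2008), 251--263.

\bibitem[Mag09]{Magyar:simplices}
\'A. Magyar, \emph{$k$-point configurations in sets of positive density of $\Z^n$}, Duke Math. J. \textbf{146} (2009), 1--34.

\bibitem[PP24]{PP}
S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. \textbf{238} (2024), 865--903.

\bibitem[Sph26]{Spherical}
\emph{Spherical point configurations in sets of positive density}, preprint, arXiv:2612.46769.

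\bibitem[Var59]{Varnavides}
P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. \textbf{34} (1959), 358--360.

\end{thebibliography}

\end{document}
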